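\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,tikz}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathrm e}
\newcommand{\hf}{\tfrac12}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{A half-line of infinity eigenvalues in every smooth Jordan domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every smooth, bounded, simply connected planar domain, all sufficiently large numbers are Dirichlet eigenvalues of the infinity Laplacian. We also determine the entire spectrum of the square. Whether the first result holds for general smooth domains in higher dimensions is left open.
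\end{abstract}

\section{Introduction}

Fix a bounded domain $\Omega\subset\R^n$. Following Juutinen-Lindqvist \cite{JL}, we call $\Lambda>0$ an {\it infinity eigenvalue of $\Omega$} if some nonzero $u\in C(\bar\Omega)$ with $u=0$ on $\partial\Omega$ is a viscosity solution of
\begin{equation}\label{eq}
\begin{cases}
\min\{|Du|-\Lambda u,\ -\Delta_\infty u\}=0&\text{where $u>0$},\\
-\Delta_\infty u=0&\text{where $u=0$},\\
\max\{-|Du|-\Lambda u,\ -\Delta_\infty u\}=0&\text{where $u<0$}.
\end{cases}
\end{equation}
Here $\Delta_\infty u=u_{x_i}u_{x_j}u_{x_ix_j}$. Equation (\ref{eq}) is obtained by letting $p\to\infty$ in
\begin{equation}\label{peq}
-\mathrm{div}(|Du|^{p-2}Du)=\lambda^p|u|^{p-2}u .
\end{equation}
The first infinity eigenvalue is the reciprocal of the inradius (\cite{JLM}). The second is the reciprocal of the largest common radius of two disjoint balls in $\Omega$ (\cite{JL}). For each fixed $k$, the $k$-th minimax eigenvalue of (\ref{peq}) has a limit as $p\to\infty$ (\cite{CD}).

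\medskip

The basic problem is to decide how much of linear spectral theory survives in (\ref{eq}). Hynd-Smart-Yu \cite{HSY} showed that simplicity of the first eigenvalue fails in a dumbbell. For finite $p$, Bobkov \cite{B} recently found rectangles with eigenvalues outside the minimax sequence; see also his account of the old question whether the spectrum of (\ref{peq}) is discrete, or at least countable. Both results concern specially chosen domains. Our main result says that for $p=\infty$ the whole upper part of the spectrum is continuous, and that no special shape or symmetry is needed for this.

\begin{theo}\label{main}
Let $\Omega\subset\R^2$ be a bounded simply connected domain with $C^\infty$ boundary. There is a number $\Lambda_*$ such that every $\Lambda\ge\Lambda_*$ is an infinity eigenvalue of $\Omega$.
\end{theo}

The lower part of the spectrum does depend on the geometry. For the square we can list all the eigenvalues.

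\begin{theo}\label{square}
The set of infinity eigenvalues of $(-1,1)^2$ is exactly
$$
\Big\{1+\frac{k}{\sqrt{1+k^2}}:\ k=0,1,2,\dots\Big\}\ \cup\ [2,\,1+\sqrt2\,]\ \cup\ \Big[\frac{13}{5},\,\infty\Big).
$$
\end{theo}

We remark that only countably many of the eigenvalues in Theorem \ref{main} can be among the limits found in \cite{CD}. Also, if $\bar\Omega\subset\{x_2>0\}$, the theorem carries over to the solid of revolution $\{(x_1,x')\in\R^n:(x_1,|x'|)\in\Omega\}$ for $n\geq3$. Indeed $u(x_1,|x'|)$ is again a solution, because the gradient of any test function lies in the meridian plane. We do not treat general multiply connected domains, or general domains in higher dimensions.

Here is the idea of the proof of Theorem \ref{main}. Scale so that $\Lambda=2$ and $\max|u|=\hf$. Then $u$ is 1-Lipschitz, and it is affine on every unit segment joining a maximum to a minimum. We build a network of such segments first, and then solve the equation in each cell separately. Any rhombus can serve as a cell. Rhombic tilings are rigid, however, since a side direction is carried unchanged along a whole row of tiles (see \cite{KS}). The key is Lemma \ref{hex}, which shows that equilateral hexagons can also serve if they are nearly centrally symmetric. Two rows of hexagons leaning in different directions can absorb any small error, however long the rows are (Lemma \ref{layer}). This lets us grow the network from a small disc along a smooth family of curves (Lemma \ref{stage}), add new sides as the curves get longer (Lemma \ref{insert}), and land exactly on the boundary. The networks are two-colored relatives of the locally jammed packings of B\"or\"oczky \cite{Bo}, and Lemma \ref{layer} is a shadowing argument of the kind familiar in hyperbolic dynamics.

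\section{Proof of Theorem \ref{main}}

We identify $\R^2$ with $\C$. Replacing $\Omega$ by $\frac\Lambda2\Omega$, we always take $\Lambda=2$. A continuous function $u$ is then a subsolution if every $C^2$ function $\phi$ touching it from above satisfies, at the contact point,
\begin{equation}\label{sub}
|D\phi|\ge-2u,\qquad\text{and either}\quad \Delta_\infty\phi\ge0\quad\text{or}\quad|D\phi|\le2u .
\end{equation}
It is a supersolution if $-u$ is a subsolution. As observed in \cite{BBT}, these are the viscosity inequalities of one continuous degenerate elliptic operator, the median of $-|Du|-2u$, $-\Delta_\infty u$ and $|Du|-2u$. In particular they are stable under uniform limits. We will often use the following fact.

\begin{itemize}
\item[$(*)$] Let $S$ be closed and $\sigma>0$. Then $w=c+\sigma\dist(\cdot,S)$ satisfies the supersolution condition at each point outside $S$ where $2w\le\sigma$. If $2c=-\sigma$, it also does so on $S$.
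\end{itemize}
Outside $S$ this holds because a cone of slope $\sigma$ touches $w$ from above. On $S$ it holds because test functions have $|D\phi|\le\sigma$.

The first lemma is a version of comparison with cones (\cite{CEG}).

\begin{lem}\label{cones}
Let $V$ be bounded and open, and let $u\in C(\bar V)$ be a subsolution in $V$.
\begin{itemize}
\item[(i)] Let $\sigma>0$, $2u\le\sigma$ and $y\in\bar V$. If $u\le u(y)+\sigma|\cdot-y|$ on $\partial V$, then the same holds in $V$.
\item[(ii)] If $u<0$ in $V$ and $x\in V$, then $u(y)\ge u(x)+2|u(x)|\,|y-x|$ for some $y\in\partial V$.
\item[(iii)] Let $V$ be convex and let $u\le\hf$ be 1-Lipschitz. Suppose $u(z)=u(b)+|z-b|$, where $b\in\bar V$ and $z\in V\setminus\{b\}$. Then this identity persists along the ray from $b$ through $z$, until the ray reaches $\partial V$ or a point where $u=\hf$.
\end{itemize}
\end{lem}

\pf (i) Put $r=|\cdot-y|$. For small $\epsilon>0$, the function $\phi=(\sigma+\epsilon)r-\epsilon^2r^2$ has $|D\phi|>\sigma$ and $\Delta_\infty\phi<0$ in $V\setminus\{y\}$. So $u-\phi$ has no local maximum there. Let $\epsilon\to0$.

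(ii) Otherwise there is $0<\sigma<2|u(x)|$ with $u\le u(x)+\sigma|\cdot-x|$ on $\partial V$, and hence in $V$. Take $\sigma<\sigma'<2|u(x)|$. The maximum points of $u-\sigma'\sqrt{\epsilon^2+|\cdot-x|^2}$ tend to $x$ as $\epsilon\to0$. This contradicts the first inequality in (\ref{sub}).

(iii) Let $z$ now be the last point of the ray at which the identity holds, and suppose $z\in V$ and $u(z)<\hf$. Take a small closed disc centered at $z$, of radius $\rho$, on which $u<\hf$. On its boundary $u<u(z)+\rho$, since by the Lipschitz bound equality could only occur further along the ray. So there are $\sigma<1$ close to $1$ and $y\in[b,z)$ close to $z$ such that $u\le u(y)+\sigma|\cdot-y|$ on this circle. By (i), $u(z)\le u(y)+\sigma|z-y|$, which is false. \qed

\begin{lem}\label{perron}
Let $V$ be bounded and open, and let $\underline u\le\overline u$ be 1-Lipschitz functions from $\bar V$ to $[-\hf,\hf]$ which agree on $\partial V$. If $\underline u$ is a subsolution and $\overline u$ is a supersolution in $V$, then there is a 1-Lipschitz solution between them.
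\end{lem}

\pf Let $v$ be a continuous subsolution between them and $y\in \bar V$. On $\partial V$ we have $v=\underline u\le v(y)+|\cdot-y|$. By Lemma \ref{cones}(i), $v$ is 1-Lipschitz. Hence the supremum $u$ of all such $v$ is a 1-Lipschitz subsolution. We finish as usual in Perron's method (\cite{CIL}). If $\phi$ touches $u$ from below at $x$ and violates the supersolution condition, then $u(x)<\overline u(x)$. For $0<\epsilon_1\ll\epsilon_2\ll1$, the function $\phi+\epsilon_1-\epsilon_2|\cdot-x|^2$ is a classical subsolution near $x$, by continuity of the operator. Taking its maximum with $u$ near $x$ contradicts the definition of $u$. \qed

Consider a convex polygon with an even number of unit sides, and put its vertices alternately into two sets $A$ and $B$. We call the polygon {\it admissible} if it carries a 1-Lipschitz function $u$ with $|u|\le\hf$ which is a solution in the interior, equals $\hf$ on $A$ and equals $-\hf$ on $B$. Such a function is affine on each side. The roles of $A$ and $B$ may be exchanged.

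\begin{lem}\label{rhombus}
Every rhombus $Q$ with unit sides is admissible. Moreover, for each $\delta>0$ there is $\sigma\in(0,1)$ such that, if the angles of $Q$ are at least $\delta$, any function $U$ as in the definition satisfies
$$
U\le\sigma\dist(\cdot,B)-\hf\quad\text{on the diagonal joining the two points of $B$}.
$$
\end{lem}

\pf The diagonals cut $Q$ into right triangles with unit hypotenuse. So interior points of $Q$ are at distance less than $1$ from both $A$ and $B$. By $(*)$, Lemma \ref{perron} applies to $\hf-\dist(\cdot,A)\le\dist(\cdot,B)-\hf$.

Write $B=\{0,b\}$. Any $U$ as in the definition has $U<\hf$ in the interior. We claim that
\begin{equation}\label{strict}
U(y)<|y|-\hf\quad\text{in the interior of $Q$}.
\end{equation}
Otherwise, by Lemma \ref{cones}(iii), equality holds at a point $z\notin A$ on one of the sides through $b$. But there $U(z)=|z-b|-\hf<|z|-\hf$.

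Suppose the second assertion fails. Then there are $Q_j$, $U_j$ and points $x_j$ on the half of the diagonal next to $0$ such that
$$
U_j(x_j)+\hf=(1-o(1))\,t_j,\qquad t_j=|x_j|>0 .
$$
We may assume that $Q_j\to Q$ and $U_j\to U$. By (\ref{strict}), $t_j\to0$. Let $2\psi$ be the angle of $Q$ at $0$, and fix a small $\rho>0$ with $1-2\rho>\cos\psi$. Lemma \ref{cones}(ii) gives a point $y_j$ on the boundary of the sector $Q_j\cap\{|x|<\rho\}$ with
\begin{equation}\label{ascent}
|y_j|\ \ge\ U_j(y_j)+\hf\ \ge\ (1-o(1))\,t_j+(1-2t_j)|y_j-x_j| .
\end{equation}
In particular $y_j\ne0$. If $\omega_j$ is the angle between $x_j$ and $y_j$, then $|y_j-x_j|\ge|y_j|-t_j\cos\omega_j$. So (\ref{ascent}) yields $\cos\omega_j\ge1-2\rho-o(1)$. Thus $|y_j|=\rho$, and a subsequence of $y_j$ converges to an interior point $y$ of $Q$. By (\ref{ascent}), $U(y)=|y|-\hf$, contradicting (\ref{strict}). \qed

A hexagon may contain points at distance more than $1$ from $B$, and there $\dist(\cdot,B)-\hf$ is not a supersolution. The constant $\sigma<1$ lets us repair this.

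\begin{lem}\label{hex}
For each $\delta>0$ there is $\epsilon>0$ with the following property. Let $H_0$ be a centrally symmetric convex hexagon with unit sides and angles at most $\pi-\delta$. Then every hexagon $H$ with unit sides whose vertices are within $\epsilon$ of those of $H_0$ is admissible.
\end{lem}

\pf For $a\in A$ with adjacent vertices $b,b'$, let $Q_a$ be the rhombus with vertices $a,b,b'$ and $a^*=b+b'-a$. Let $T_A$ and $T_B$ be the triangles spanned by $A$ and $B$. In $H_0$ the three points $a^*$ coincide and the three rhombi tile the hexagon. So $a^*$ is the circumcenter of $T_B$, it lies inside $T_B$, and the circumradius is $1$. The same holds with $A$ and $B$ exchanged. Hence, for small $\epsilon$, the hexagon $H$ is convex, both of its triangles are acute with circumradii $\rho_A,\rho_B$ close to $1$, and each $a^*$ is interior to $T_B$.

The angles of $H$ add up to $4\pi$, so we may assume that the angles $\beta_1,\beta_2,\beta_3$ at $B$ add up to at most $2\pi$. The sides of $T_A$ are $2\sin(\beta_j/2)$. If $\rho_A>1$, the central angles of $T_A$ would be smaller than the $\beta_j$, although their sum is $2\pi$. So $\rho_A\le1$, and $\dist(\cdot,A)\le1$ on $T_A$. This bound also holds on the three isosceles triangles which make up the rest of $H$. Thus $\underline u=\hf-\dist(\cdot,A)\geq-\hf$ is a subsolution.

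Take functions $U_a$ on $Q_a$ and a common $\sigma<1$, depending only on $\delta$, from Lemma \ref{rhombus}. Set
$$
w=\sigma\dist(\cdot,B)-\hf\quad\text{on $T_B$}.
$$
For small $\epsilon$ we have $2w\le2\sigma\rho_B-1\le\sigma$, so $w$ is a supersolution inside $T_B$. At each point of $H$, let $\overline u$ be the smallest of those of the four functions $w,U_a$ which are defined there.

On a side $[b,b']$ of the acute triangle $T_B$, the nearest point of $B$ is $b$ or $b'$. So $U_a\le w$ there, by Lemma \ref{rhombus}. On the sides $[b,a^*]$ and $[b',a^*]$ of $Q_a$, which lie in $T_B$, we have $U_a=\dist(\cdot,\{b,b'\})-\hf\ge w$. Hence $\overline u$ is continuous, and at every interior point of $H$ the minimum is attained by a supersolution defined near that point. Therefore $\overline u$ is a 1-Lipschitz supersolution with $|\overline u|\le\hf$. It equals $\hf$ on $A$, so $\overline u\ge\underline u$. The two functions agree at the vertices, and hence on the sides. Now apply Lemma \ref{perron}. \qed

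We turn to the construction of the network. A cyclic sequence $(z_j)_{j\in\Z/m\Z}$ with $0<|z_{j+1}-z_j|<2$ determines unit vectors $e_j,f_j$ by
$$
z_{j+1}-z_j=e_j+f_j,\qquad\det(f_j,e_j)>0 .
$$
The closed polygonal curve through the points $z_j$ and the {\it peaks} $p_j=z_j+e_j$ is called a {\it zigzag}. The peaks lie to the left of the {\it chords} $[z_j,z_{j+1}]$.

We say that a zigzag $Z$ is {\it joined} to a zigzag $Z'$ if an annulus can be divided into cells and mapped continuously into the plane as follows. Each cell goes homeomorphically, with positive orientation and sides to sides, onto an admissible polygon. The boundary circles go to $Z$ and $Z'$, with the adjacent cells to the left of $Z$ and to the right of $Z'$. This relation is transitive. We do not ask the map to be injective, since that will be automatic in the end.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=1.1]
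\foreach \j in {0,1,2,3,4}{
\begin{scope}[xshift=\j*1.732cm]
\draw[very thick] (0,0)--(.866,.5)--(1.732,0);
\draw[very thick] (0,2.88)--(.866,3.38)--(1.732,2.88);
\draw (.866,.5)--(1.208,1.44) (.342,1.94)--(0,2.88) (.342,1.94)--(1.208,1.44)--(2.074,1.94);
\end{scope}}
\draw (3.46,-.25) node {$z_j$} (4.33,.2) node {$p_j$} (4.67,1.72) node {$x_j$};
\draw (3.8,1.6) node {$x_j'$} (3.46,3.22) node {$z_j'$};
\draw (4.75,.9) node {$r_j$} (3.9,2.5) node {$r_j'$};
\draw (-.5,0) node {$Z$} (-.5,2.88) node {$Z'$};
\end{tikzpicture}
\caption{Two rows of hexagons joining $Z$ to $Z'$.}
\end{center}
\end{figure}

\begin{lem}\label{layer}
For each $\delta>0$ there is $\eta>0$, independent of $m$, with the following property. Let $(z_j)$ and $(z_j')$ be zigzags with $m$ chords, and let $r_j,r_j'$ be unit vectors. Assume that for all $j$:
\begin{itemize}
\item[(a)] for $k,l\in\{j-1,j,j+1\}$, the vectors $f_k,e_l,r_j,r_j',-f_k$ follow one another counterclockwise on a half circle, with gaps at least $\delta$;
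\item[(b)] $|r_{j+1}-r_j|+|r_{j+1}'-r_j'|\le\eta$;
\item[(c)] $|z_j'-(z_j+e_j-f_{j-1}+r_j+r_j')|\le\eta$.
\end{itemize}
Then $(z_j)$ is joined to $(z_j')$.
\end{lem}

\pf All constants depend only on $\delta$. By (b) and (c), $z_{j+1}'-z_j'=e_{j+1}+f_{j-1}+O(\eta)$. So the sides of $(z_j')$ are $e_j'=e_{j+1}+O(\eta)$ and $f_j'=f_{j-1}+O(\eta)$. We look for the middle vertices in Figure 1 in the form
$$
x_j=p_j+r_j\E^{i\phi_j},\qquad x_j'=z_j'-r_j'\E^{i\psi_j}.
$$
We need a zero of the map
$$
\Phi(\phi,\psi)=\tfrac12\big(|x_j-x_j'|^2-1,\ |x_{j+1}'-x_j|^2-1\big)_{j\in\Z/m\Z}.
$$
At $\phi=\psi=0$ we have $x_j-x_j'=f_{j-1}+O(\eta)$ and $x_{j+1}'-x_j=e_{j+1}+O(\eta)$. Thus, in the maximum norm, $\Phi(0)=O(\eta)$, the second derivative of $\Phi$ is bounded, and $D\Phi(0)=\mathcal L+O(\eta)$. Here, writing $e,f,r,r'$ for $e_{j+1},f_{j-1},r_j,r_j'$,
$$
\mathcal L(\phi,\psi)_j=\big(-\det(f,r)\phi_j-\det(f,r')\psi_j,\ \ \det(e,r)\phi_j+\det(e,r')\psi_{j+1}\big).
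$$
By (a), all these determinants lie in $[\sin\delta,1]$. To invert $\mathcal L$, eliminate $\phi_j$. This leaves a cyclic system $\psi_{j+1}=\mu_j\psi_j+g_j$, where by Ptolemy's identity
$$
0<\mu_j=\frac{\det(e,r)\det(f,r')}{\det(e,r')\det(f,r)}=1-\frac{\det(f,e)\det(r,r')}{\det(e,r')\det(f,r)}\le1-\sin^2\delta .
$$
It has a unique solution, and $\|\psi\|\le\|g\|/\sin^2\delta$. So $\mathcal L^{-1}$ is bounded independently of $m$. For small $\eta$, the map $I-\mathcal L^{-1}\Phi$ is then a contraction of a ball of radius $O(\eta)$, and $\Phi$ has a zero in that ball.

The hexagons $p_jz_{j+1}p_{j+1}x_{j+1}x_{j+1}'x_j$ and $x_j'x_jx_{j+1}'z_{j+1}'p_j'z_j'$ now have unit sides. They are within $O(\eta)$ of the centrally symmetric hexagons with consecutive sides $f_j,e_{j+1},r_j$ and $f_{j-1},e_{j+1},r_j'$ respectively. By Lemma \ref{hex} they are admissible. \qed

From now on $N\to\infty$ is a real parameter, and $o(1)$ is uniform in all indices. Let $\gamma:\R/\Z\to\C$ be a smooth curve with constant speed $\ell$ and unit tangent $\tau=\gamma'/\ell$. A zigzag with $m=m(N)$ chords has {\it type} $(\gamma,m,h)$ if
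$$
z_j=N\gamma(j/m)+h\,\tau(j/m)+o(1),
$$
where $h=h(N)\in\C$ is bounded. If $N\ell/m\to2\cos\theta$ with $0<\theta<\pi/2$, its sides are
\begin{equation}\label{sides}
e_j=\tau\E^{i\theta}+o(1),\qquad f_j=\tau\E^{-i\theta}+o(1).
\end{equation}
The next lemma says that a flat enough zigzag can follow any motion of the curve to its left.

\begin{lem}\label{stage}
Let $\gamma_t$ be a smooth family of such curves, for $t$ in a compact interval $I$, with speeds $\ell(t)$ and with $\im(\partial_t\gamma/\tau)>0$. There is $\theta_0\in(0,\pi/2)$ such that the following holds. Suppose $a<b$ are in $I$, $N/m\to\lambda$, and
$$
2\cos\theta_0\le\lambda\ell(t)<2\quad\text{on $[a,b]$}.
$$
Then, for large $N$, any zigzag of type $(\gamma_a,m,h)$ is joined to any zigzag of type $(\gamma_b,m,h')$.
\end{lem}

\pf Choose $C>0$ and then an integer $k$ so that $w=C\,\partial_t\gamma/\tau$ satisfies $\im w\ge6$ and $|w|\le k$ on $\R/\Z\times I$. Define a continuous real function $c$ and unit vectors $\rho_1,\dots,\rho_{2k}$ by
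$$
\sum_{l=1}^{2k}\tanh(c-l)=\re w,\qquad\rho_l=\tanh(c-l)+i\sech(c-l).
$$
Then $0<\arg\rho_1<\dots<\arg\rho_{2k}<\pi$ and $\sum\im\rho_l\le1+\pi$. Choose $\theta_0\le1/(8k)$ so that all these arguments lie in $[2\theta_0,\pi-2\theta_0]$.

For $t\in[a,b]$, define $\theta\in(0,\theta_0]$ and $\beta\in[1/(2k),\pi/6]$ by
$$
2\cos\theta=\lambda\ell(t),\qquad 2k\sin\beta=\im w-\sum\im\rho_l-4k\sin\theta\ \in[1,k].
$$
Let the pair $(R_l,R_l')$ be $(\rho_{2l-1},\rho_{2l})$ for $l\le k$, and $(\E^{i\beta},\E^{i(\pi-\beta)})$ for $k<l\le2k$. The partial sums
$$
S_l=\sum_{l'\le l}\big(2i\sin\theta+R_{l'}+R_{l'}'\big)
$$
are continuous on $\R/\Z\times[a,b]$, and $S_{2k}=w$. By compactness, the gaps in
$$
-\theta<\theta<\arg R_l<\arg R_l'<\pi-\theta
$$
are bounded below.

Divide $[a,b]$ into $\lceil N(b-a)/C\rceil$ equal parts by points $t_n$, and let $h_n$ go linearly from $h$ to $h'$. Put $z_j^n=N\gamma_{t_n}(j/m)+h_n\tau_{t_n}(j/m)$, except at the two ends, where we use the given zigzags. With all functions evaluated at $(j/m,t_n)$,
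$$
z_j^{n+1}=z_j^n+\tau w+o(1).
$$
Between $(z_j^n)$ and $(z_j^{n+1})$ insert the zigzags $(z_j^n+\tau S_l)$ for $0<l<2k$. All of them satisfy (\ref{sides}), so that $e_j-f_{j-1}=2i\tau\sin\theta+o(1)$. Hence, for large $N$, Lemma \ref{layer} applies to every two consecutive zigzags, with $r_j=\tau R_l$, $r_j'=\tau R_l'$ and a fixed $\delta$. \qed

The chords get longer as the curve grows. We shorten them by increasing their number.

\begin{lem}\label{insert}
Let $q\ge2$ be a fixed integer dividing $m$, and let $N\ell/m\to2\cos\theta$ with $0<\theta<\pi/2$. There is a constant $h$ such that, for large $N$, any zigzag of type $(\gamma,m,0)$ is joined to a zigzag of type $(\gamma,m+m/q,h)$.
\end{lem}

\pf Fix a small $\epsilon>0$. At each peak $p_j$ attach the unit vector $i\tau\E^{i\epsilon}$. When $q$ divides $j$, attach after it a second unit vector $i\tau\E^{-i\epsilon}$. The tips of these vectors, in order, define a zigzag $Z^0$ with $m+m/q$ chords. Between the given zigzag and $Z^0$ there is a thin rhombus at every $q$-th peak. All the other cells are hexagons with unit sides, within $O(\epsilon)+o(1)$ of the centrally symmetric hexagon with sides $\tau\E^{-i\theta},\tau\E^{i\theta},i\tau$. By Lemmas \ref{rhombus} and \ref{hex}, the given zigzag is joined to $Z^0$.

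It remains to equalize the chords. We first do so for the infinite zigzag $z_j=2j\cos\theta$ on the real axis. There the above construction gives a periodic zigzag with horizontal chords. One period consists of $q+1$ chords, of lengths
$$
2\sin\epsilon,\quad2\cos\theta-2\sin\epsilon,\quad2\cos\theta,\ \dots,\ 2\cos\theta .
$$
Consider any zigzag with horizontal chords whose lengths are $(q+1)$-periodic and lie in $[2\sin\epsilon,2\cos\theta]$. It satisfies condition (a) of Lemma \ref{layer} for all $k,l$, with $r=i\E^{-i\epsilon/2}$, $r'=i\E^{i\epsilon/2}$ and gaps at least $\epsilon/2$. Let $\eta$ correspond to $\delta=\epsilon/4$. The operation
$$
z_j\mapsto z_j+e_j-f_{j-1}+r+r'
$$
replaces $(e_j,f_j)$ by $(e_{j+1},f_{j-1})$. So $q+1$ such operations produce a translate of the zigzag. After each batch of $q+1$ operations, keep $z_0$ fixed and move the chord lengths linearly toward their mean, by so little that no $z_j$ moves by more than $\eta/2$. After finitely many batches all chords are equal. We obtain a finite list of periodic zigzags, in which consecutive ones satisfy (c) with error at most $\eta/2$. The last one has the form $z_j=h+\frac{2jq}{q+1}\cos\theta$.

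Now transplant the points $z_j$ of all these zigzags by the map
$$
X(x+iy)=N\gamma(s)+iy\,\tau(s),\qquad s=\frac{x}{2m\cos\theta}.
$$
The images close up because $q$ divides $m$. For bounded $\im\zeta$ and bounded $\zeta'$ we have $X(\zeta+\zeta')-X(\zeta)=\tau\zeta'+o(1)$. The first image is within $o(1)$ of $Z^0$, and we replace it by $Z^0$. For large $N$, Lemma \ref{layer} joins each image to the next, with $r_j=\tau r$ and $r_j'=\tau r'$. The last image has type $(\gamma,m+m/q,h)$. \qed

\noindent{\bf Proof of Theorem \ref{main}}: We show that $2$ is an eigenvalue of $N\Omega$ for all large real $N$.

{\it The curves.} Assume $0\in\Omega$, and let $F$ map the unit disc conformally onto $\Omega$ with $F(0)=0$. By the Kellogg-Warschawski theorem (\cite{P}), $F$ is a smooth diffeomorphism of the closures. The length of $F(\{|z|=t\})$ is strictly increasing in $t$, since $|F'|$ is subharmonic. Replace $F$ by
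$$
F(z)-\chi(|z|/\epsilon)\big(F(z)-F'(0)z\big),
$$
where $\chi$ is a cutoff equal to $1$ near $0$. The change is supported where $|z|=O(\epsilon)$, and it is $O(\epsilon)$ in $C^1$ and $O(1)$ in $C^2$. So for small $\epsilon$ both properties persist, and $F$ is now linear near $0$. Fix a small $t_0>0$. For $t_0\le t\le1$, let $\gamma_t$ be the clockwise constant speed parametrization of $F(\{|z|=t\})$ starting at $F(t)$. Then $i\tau$ is the outer normal, $\gamma_{t_0}$ is a circle, $\gamma_1$ is $\partial\Omega$, and Lemma \ref{stage} provides an angle $\theta_0$.

Choose $q\geq2$ so that $\kappa=q/(q+1)$ satisfies $\kappa^2\ge\cos\theta_0$. Let $t_0<t_1<\dots<t_J<1$ be all the points of $[t_0,1)$ with $\ell(t_n)=\kappa^{-n}\ell(t_0)$, and put $t_{J+1}=1$. Choose a multiple $m_0=m_0(N)$ of $q^J$ with $N\ell(t_0)/m_0\to2\kappa^2$, and let $m_n=\kappa^{-n}m_0$. Then
\begin{equation}\label{range}
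2\cos\theta_0\le\lim_{N\to\infty}N\ell(t)/m_n\le2\kappa\qquad\text{for $t_n\le t\le t_{n+1}$}.
\end{equation}

{\it The center.} Write $m=m_0$, $\omega=\E^{-2\pi i/m}$ and $v(j,l)=\omega^j+\dots+\omega^{j+l-1}$. The numbers $|v(j,l)|=\sin(\pi l/m)/\sin(\pi/m)$ increase in steps of at most $1$ up to $(1+o(1))m/\pi$. The radius of $N\gamma_{t_0}$ is $(\kappa^2+o(1))m/\pi$, so it is within $1$ of $|v(j,k)|$ for some $k<m/2$. The unit rhombi with vertices
$$
v(j+1,l-1),\quad v(j,l),\quad v(j,l+1),\quad v(j+1,l)\qquad(j\in\Z/m\Z,\ 1\le l\le k)
$$
form the usual rosette around $0$. Its boundary is the zigzag $(v(j,k))_j$, which after a rotation has type $(\gamma_{t_0},m_0,h)$ with $|h|\le1$.

{\it The boundary.} Now write $m=m_J$ and $2\cos\theta=\lim N\ell(1)/m$. With $s_j=(j+\hf)/m$, put
$$
y_j=N\gamma_1(s_j),\qquad a_j=y_j-\tfrac i2\tau(s_j).
$$
Let $b_j$ be the point on the inner side at distance $1$ from $a_{j-1}$ and $a_j$. Then $(b_j)$ is a zigzag with peaks $a_j$, of type $(\gamma_1,m_J,-i(\hf+\sin\theta))$. By (\ref{range}), we can use Lemmas \ref{stage} and \ref{insert} in turn to join the boundary of the rosette to $(b_j)$.

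Let $V_j$ be the open cell bounded by the path $y_{j-1}a_{j-1}b_ja_jy_j$ and the short arc of $\partial(N\Omega)$ between its ends. Let $d$ be the distance to $\partial(N\Omega)$, so that $d(a_j)=\hf<d(b_j)$ for large $N$. With $A=\{a_{j-1},a_j\}$ and $B=\{b_j\}$, set
\begin{equation}\label{barriers}
\underline u=\max\{-d,\ \hf-\dist(\cdot,A)\},\qquad\overline u=\min\{d,\ \dist(\cdot,B)-\hf\}.
\end{equation}
These functions are 1-Lipschitz, and $\underline u\le\overline u$ by the triangle inequality. Both equal $\hf$ on $A$, $-\hf$ on $B$ and $0$ on $\partial(N\Omega)$. So they agree on $\partial V_j$.

The part of $\bar V_j$ where $d\ge\hf$ is bounded by $a_{j-1}b_ja_j$ and by an arc of curvature $o(1)$ from $a_{j-1}$ to $a_j$. The function $|\cdot-b_j|^2$ is convex along that arc, so $\dist(\cdot,B)\le1$ on this part. Also $\dist(\cdot,A)\le1$ there, since this holds on the triangle $a_{j-1}b_ja_j$, with strict inequality near its base. Hence $\underline u$ and $\overline u$ take values in $[-\hf,\hf]$ on $V_j$. By $(*)$ and Lemma \ref{perron}, there is a 1-Lipschitz solution in $V_j$ between them.

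{\it Gluing.} Together, the cells define a continuous map of a closed disc into the plane. It is an orientation preserving homeomorphism on each cell, and it takes the boundary circle homeomorphically onto $\partial(N\Omega)$. By degree theory, a point off the sides has one preimage if it lies in $N\Omega$ and none otherwise. Since adjacent cells lie on opposite sides of their common side, the map is open in the interior. It is therefore injective, and the cells tile $N\Omega$.

Every polygonal cell has an even number of sides. So we can give the interior vertices the values $\pm\hf$, with opposite values at the ends of each unit side and the value $\hf$ at all $a_j$. The solutions in the cells then fit together into a locally 1-Lipschitz function $u$, with $|u|\le\hf$ and $u=0$ on $\partial(N\Omega)$. It is affine with slope one on every interior side.

It remains to check (\ref{sub}) on the sides; the same argument applies to $-u$. Let $\phi$ touch $u$ from above, so that $|D\phi|\le1$. At an inner point of a side, $D\phi$ must be the unit vector along the side in which $u$ increases. Then $\Delta_\infty\phi\ge0$ and $|D\phi|=1\ge-2u$. At a vertex with $u=\hf$ we have $|D\phi|\le2u$. At a vertex with $u=-\hf$ there is no such $\phi$, because it would have a local minimum there while $u$ rises with slope one along a side. Thus $u$ is an eigenfunction. \qed

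\section{Proof of Theorem \ref{square}}

By scaling, $\Lambda$ is an eigenvalue of $(-1,1)^2$ exactly when $2$ is an eigenvalue of a square $\Omega$ of side $\Lambda$. The smallest eigenvalue is $\Lambda=1$, so assume $L=\Lambda-1>0$. Let $d=\dist(\cdot,\partial\Omega)$, and choose coordinates in which
$$
K=\{x\in\Omega:d(x)\ge\hf\}=[0,L]^2 .
$$
A {\it pair} will mean two compact sets $A,B\subset K$, not both empty, with $|a-b|\ge1$ for all $a\in A$ and $b\in B$. A {\it neighbor} of a point of one set is a point of the other set at distance exactly $1$.

\begin{lem}\label{pair}
(i) If there is a pair such that every point of $K$ is within distance $1$ of both $A$ and $B$, then $2$ is an eigenvalue.

(ii) If $2$ is an eigenvalue, there is a pair with the following properties for all $z\in A\cup B$.
\begin{itemize}
\item[(a)] If $z$ is interior to $K$, it has a neighbor in every closed half-plane whose boundary contains $z$.
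\item[(b)] If $z\in\partial K$ is not a corner, it has a neighbor in each closed half-plane bounded by the normal line at $z$.
\item[(c)] If $z$ is a corner, it has a neighbor.
\end{itemize}
\end{lem}

\pf For (i), apply $(*)$ and Lemma \ref{perron} to the functions (\ref{barriers}) in $\Omega$.

For (ii), take an eigenfunction with $\max|u|=\hf$. Lemma \ref{cones}(i) gives first $|u|\le d$, and then that $u$ is 1-Lipschitz. So $A=\{u=\hf\}$ and $B=\{u=-\hf\}$ form a pair. By symmetry let $z\in B$. Take a unit vector $\nu$ and $0<t<\rho<\frac14$. Lemma \ref{cones}(ii), in the disc of radius $\rho$ about $z+t\nu$, gives a unit vector $\omega$ with
$$
|t\nu+\rho\omega|\ \ge\ u(z+t\nu+\rho\omega)+\hf\ \ge\ (1-2t)\rho .
$$
Squaring, we get $\omega\cdot\nu\ge-2\rho-t/(2\rho)$. Letting $t\to0$, we find $\omega$ with $\omega\cdot\nu\ge-2\rho$ and $u(z+\rho\omega)=\rho-\hf$. By Lemma \ref{cones}(iii), either $z+\omega\in A$ or $z+\omega/2\in\partial\Omega$. Letting $\rho\to0$, we get the same alternative with $\omega\cdot\nu\ge0$. Its second case occurs only if $z$ lies on a side of $K$ with outer normal $\omega$. This proves (a). For (b), take $\nu$ pointing slightly inward from a tangent direction and pass to the limit. For (c), take $\nu$ along the diagonal. \qed

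If $\alpha,\beta,\omega$ are unit vectors, then $|\beta+\omega-\alpha|^2-1=2(\omega-\alpha)\cdot(\beta-\alpha)$. So when $\det(\alpha,\beta)>0$,
\begin{equation}\label{arc}
|\beta+\omega-\alpha|\ge1\iff\text{$\omega$ is on the closed counterclockwise arc from $\alpha$ to $-\beta$}.
\end{equation}

\begin{lem}\label{interior}
If $L<8/5$ and $L\ne\sqrt2$, a pair as in Lemma \ref{pair}(ii) lies in $\partial K$.
\end{lem}

\pf Suppose $a=(x,y)\in A$ is interior. Then every corner is at distance at least $1$ from $a$. For if $(L-x)^2+(L-y)^2<1$, say, each unit vector $\omega$ with $a+\omega\in K$ has $\omega\cdot(L-y,L-x)<0$, contrary to (a). It follows that $L>\sqrt2$. Since $L^2/4+(L-1)^2<1$, it also follows that $a\in(L-1,1)^2$. This square has diameter less than $1$, so the neighbors of $a$ lie on $\partial K$.

They cannot all be corners, since by (a) they would include opposite corners, whose distance exceeds $2$. Put $p=\sqrt{1-y^2}$ and $q=\sqrt{1-(L-y)^2}$. By symmetry we may assume that $b=(x-p,0)$ is a neighbor and $x-p>0$. We have
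$$
p+q+\max\{p,q\}>L .
$$
Indeed, the left side is symmetric about $y=L/2$ and concave on $[L/2,1]$. Its values at the ends of this interval are $3\sqrt{1-L^2/4}$ and $2\sqrt{2L-L^2}$, and both exceed $L$ because $L<8/5$. The corner condition gives $L-x\ge\max\{p,q\}$. Hence $x-p<q$.

By (b), $b$ has a neighbor $a'=b+\beta$ with $\beta=(-\xi,\eta)$ and $0\le\xi\le x-p<q$. Then $\eta>L-y$, and $a'$ is either interior or on the open left side. By (\ref{arc}) with $\alpha=a-b=(p,y)$, the directions from $a'$ to its neighbors lie on the arc from $\alpha$ to $-\beta$. None lies between $\alpha$ and $(0,1)$, because $\eta+y>L$. If $a'$ is on the left side, this contradicts (b). If $a'$ is interior, then
$$
\xi<q-(L-1)<\sqrt{2L-L^2}-(L-1)<\hf ,
$$
so $2\eta>\sqrt3>L$. Then no direction lies between $(0,1)$ and $\beta$ either. The directions form a compact subset of a half-open half circle, which contradicts (a). \qed

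\noindent{\bf Proof of Theorem \ref{square}}: We must show that, for $L>0$, the number $2$ is an eigenvalue exactly when $L=k/\sqrt{1+k^2}$ for some integer $k\geq1$, or $L\in[1,\sqrt2]\cup[8/5,\infty)$.

{\it The range $L<1$.} Put $h=\sqrt{1-L^2}$. If $L=kh$, let $A$ consist of the points $(jh,0)$ with $j$ even and $B$ of the points $(jh,L)$ with $j$ odd, $0\le j\le k$. Then $K$ is a union of rectangles whose unit diagonals join $A$ to $B$, and Lemma \ref{pair}(i) applies.

Conversely, take a pair from Lemma \ref{pair}(ii). It lies in $\partial K$. If it contains only corners, then (c) gives $L=h$. Otherwise we may assume that it contains $a=(x,0)$ with $0<x<L$. By (b), $a$ has a neighbor $a+\alpha$ to its right and a neighbor $a+\beta$ to its left. Suppose $a+\beta=(0,y)$ with $y<L$, so that $x^2+y^2=1$. This point has a neighbor $a+\beta+\omega$ with $\omega$ in the first quadrant. By (\ref{arc}), $\omega_1\le\alpha_1\le L-x$. Hence
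$$
1=|\omega|^2\le(L-x)^2+(L-y)^2<3-2(x+y)<1,
$$
which is absurd. So both neighbors are on the top side, at $(x\pm h,L)$. Repeating this in both directions until we reach corners, we find $L=kh$. That is, $L=k/\sqrt{1+k^2}$.

{\it The gap $\sqrt2<L<8/5$.} Parametrize $\partial K$ counterclockwise by arc length, starting at the origin. The unit circle about $z\in\partial K$ meets $\partial K$ in two points $G(z)$ and $G^{-1}(z)$. We regard $G$ as an increasing map of $\R$ with $G(z+L)=G(z)+L$ and $z<G(z)\le z+\sqrt2$. With $w=\sqrt{2L-L^2}>4/5$, we have
$$
G(0)=1,\qquad G^2(0)=L+w,\qquad G^3(0)=2L+\sqrt{1-(L-w)^2}>3L-1 .
$$
In particular none of $G(0),\dots,G^4(0)$ is a corner.

We claim that $G^3(z)>z+2L$ for all $z$. The set where this fails is $G$-invariant. Starting from one of its points, one of the next three steps passes no corner. So we may assume that it fails at some $z\in[0,L-1]$. But there $G^3(z)\ge G^3(0)>z+2L$. Consequently $G^4(z)<z+4L<G^6(z)$, which means that $G^5(z)$ is at distance less than $1$ from $z$ in the plane.

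Suppose $2$ is an eigenvalue. By Lemma \ref{interior} and (b), each point $z$ of the pair other than a corner has the neighbor $G(z)$. If the pair contains a corner, we may assume by symmetry that this is $0$ and that $G(0)$ is its neighbor. In either case there is $z$ such that $z,G(z),\dots,G^5(z)$ belong alternately to the two sets. Then $z$ and $G^5(z)$ are too close, a contradiction.

{\it The two intervals.} Let $\alpha,\beta$ be unit vectors in the closed first quadrant whose sum $\omega$ lies in the open quadrant. Define $g(2n)=n\omega-\alpha/2$ and $g(2n+1)=n\omega+\alpha/2$. Let $\tilde A$ and $\tilde B$ be the sets of points $g(j)+\overline{g(l)}$ with $j+l$ even and odd respectively.

The difference of a point of $\tilde A$ and a point of $\tilde B$ is a sum of an odd number of unit vectors in a closed half-plane. It is a classical fact that such a sum has length at least $1$: project onto the middle vector, and pair off the others from the outside in. Next, extend $g$ piecewise linearly. The map $(s,t)\mapsto g(s)+\overline{g(t)}$ is at bounded distance from a linear isomorphism, so it is onto. Thus the plane is covered by unit rhombi, possibly degenerate, with vertices alternately in $\tilde A$ and $\tilde B$. Every point is therefore within distance $1$ of both sets.

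Both sets are invariant under $z\mapsto\pm\bar z$ and under translation by $\omega$ and $\bar\omega$. If $\omega=L/m+iL/k$ with integers $1\le m\le k$, they are invariant under reflection in the sides of $K$. Folding the plane onto $K$, we see that Lemma \ref{pair}(i) applies to $\tilde A\cap K$ and $\tilde B\cap K$. Such an $\omega$ is a sum $\alpha+\beta$ as above when $2\re\omega\le|\omega|^2\le4$, that is, when
$$
L\in I(m,k)=\Big[\frac{2mk^2}{m^2+k^2},\ \frac{2mk}{\sqrt{m^2+k^2}}\Big].
$$
Now $I(1,1)=[1,\sqrt2]$ and $I(1,2)=[8/5,4/\sqrt5]$. For $k\ge3$, the intervals $I(1,k)$ and $I(1,k+1)$ overlap because $(k+1)^2\le2k^2$, so these intervals cover $[9/5,2)$. The intervals $I(m,m)=[m,\sqrt2m]$ with $m\ge2$, together with $I(2,3)\supset[2\sqrt2,3]$, cover $[2,\infty)$.

Only $L\in[4/\sqrt5,9/5]$ remains. Write $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$. For $0\le\theta_1\le\arctan\hf$, the equation $c_1+c_2=s_1+3s_2$ determines $\theta_2\in[\arctan\hf,\pi/2)$ continuously. The common value of its two sides runs from $9/5$ to $4/\sqrt5$, so we can make it equal to $L$. Put
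$$
P_0=(c_1,0),\quad P_1=(L,s_2),\quad P_2=(c_1,2s_2),\quad P_3=(L,3s_2),\quad P_j'=P_j+(-c_1,s_1).
$$
Since $s_2\ge s_1$, the sets $A=\{P_0,P_2,P_1',P_3'\}$ and $B=\{P_1,P_3,P_0',P_2'\}$ form a pair. The square $K$ is the union of the three unit rhombi $P_jP_{j+1}P_{j+1}'P_j'$ and of right triangles whose unit hypotenuses join $A$ to $B$. So Lemma \ref{pair}(i) applies once more. \qed

\end{document}
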